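\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{la}{Lemma}

\title{Wiener Index and Triples of Vertices\\ in Triangulations and Quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W(G)$ denote the Wiener index of a connected graph $G$, that is, the total
distance over all unordered pairs of its vertices. Czabarka, Dankelmann, Olsen and
Sz\'ekely proved that $W(G)\le \frac{1}{6\kappa}n^3+O(n^{5/2})$ for
$\kappa$-connected simple triangulations of order $n$. We give a short,
self-contained proof by double counting, based on the fact that among three vertices
at most one pair is farther apart than the other two pairs. The proof lowers the
error term to $O(n^2)$, which is best possible for triangulations. It applies without
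change to quadrangulations, and to all $\kappa$-connected plane graphs with
$\kappa\ge 2$ and faces of bounded length.
\end{abstract}

\section{Definitions and Earlier Results on the Wiener Index}

For vertices $u$ and $v$ of a connected graph $G$, let $d(u,v)$ be the length of a
shortest $(u,v)$-path. The \emph{Wiener index} of $G$ is
\[ W(G)=\sum_{\{u,v\}\subseteq V(G)} d(u,v). \]
It originates in Wiener's work on the boiling points of paraffins \cite{Wie}.

Among connected graphs with $n$ vertices the path has the largest Wiener index, namely
\begin{equation}\label{eq:path}
\binom{n+1}{3}=\binom{n}{3}+\binom{n}{2}.
\end{equation}
Doyle and Graver \cite{DoyGra} explained this value by counting triples: the Wiener
index of a tree equals $\binom n2$ plus the number of triples of vertices that lie on
a common path. For $\kappa$-connected graphs, a bound of Favaron, Kouider and Mah\'eo
\cite{FavKouMah} on the total distance from one vertex gives
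$W(G)\le\frac{1}{4\kappa}n^3+O(n^2)$.

We use the following notation. All graphs are finite and simple, and the \emph{order}
of a graph is its number of vertices. A graph is \emph{$\kappa$-connected} if its
order exceeds $\kappa$ and it stays connected whenever fewer than $\kappa$ vertices
are deleted. We write $G[A]$ for the subgraph induced by a vertex set $A$, and
$N_i(u)$ for the set of vertices at distance exactly $i$ from $u$. In a $2$-connected
plane graph every face is bounded by a cycle, whose length is the \emph{length} of the
face. Two vertices \emph{share a face} if one such cycle contains both. In a
\emph{triangulation} all faces have length $3$, and in a \emph{quadrangulation} all
faces have length $4$. Conditions on faces always include the unbounded face.

\section{Summary of the Results}

For triangulations the coefficient $\frac{1}{4\kappa}$ is too large. The main theorem
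of Czabarka, Dankelmann, Olsen and Sz\'ekely \cite[Theorem 2]{CDOS} states that for
each $\kappa\in\{3,4,5\}$ there is a constant $D$ with
\begin{equation}\label{eq:CDOS}
W(G)\le \frac{1}{6\kappa}n^3+Dn^{5/2}
\end{equation}
for all $\kappa$-connected triangulations $G$ of order $n$. Their proof is by
induction. It cuts $G$ along a cycle supplied by Miller's separator theorem
\cite{Mil}, completes both parts to triangulations with an auxiliary graph, shows that
these are again $\kappa$-connected, and estimates the distances across the cut by
bounds on remoteness. They also indicate how to obtain \eqref{eq:CDOS} for
quadrangulations with $\kappa\in\{2,3\}$ \cite[Theorem 3]{CDOS}.

For the smallest value of $\kappa$ in each class the exact maximum is known. Ghosh,
Gy\H{o}ri, Paulos, Salia and Zamora \cite{GGPSZ} proved the bound
$\lfloor (n^3+3n^2)/18\rfloor$ for triangulations, which had been conjectured in
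\cite{CheCol} and \cite{CDOS}, and Gy\H{o}ri, Paulos and Xiao \cite{GPX} settled the
case of quadrangulations. Both proofs are inductions with many cases. For $4$-connected
and $5$-connected triangulations we know of no earlier proof of \eqref{eq:CDOS} other
than the original one.

In this paper we show that every $\kappa$-connected triangulation of order $n$
satisfies the following analogue of \eqref{eq:path}:
\[ W(G)\le \frac1\kappa\binom n3+\kappa\binom n2 . \]
Thus \eqref{eq:CDOS} holds with $D=\frac52$, even when $n^{5/2}$ is replaced by $n^2$.
The same is true for quadrangulations. Both statements (Corollary~\ref{coro:main}) are
special cases of Theorem~\ref{theo:main}.

The proof counts, for each pair $u,v$, the vertices that are closer to both $u$ and
$v$ than these are to each other. The total over all pairs is at most $\binom n3$,
while along a shortest $(u,v)$-path we find $\kappa$ such vertices at every step, apart
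from a bounded number of steps. There is no induction on the order, no separator
theorem and no modification of the graph.

The count extends the one of Doyle and Graver for trees. The set being counted is the
graph version of the lune in Toussaint's definition of the relative neighborhood graph
\cite{Tou}. We also use the known fact that a minimal cutset is held together by the
faces, see \eqref{eq:claim} below. We prove it in full, by a parity argument that
follows Tim\'ar \cite{Tim}, who built on work of Babson and Benjamini \cite{BabBen}.
Related statements on cutsets and distance layers of plane graphs appear in
\cite{AliDanMuk} and \cite{GGPSZ}. What we believe to be new is the use of lunes to
turn this fact into a bound on the Wiener index.

\section{Bounds on Lunes and Distance Layers}

In this section we prove two lemmas. The first holds in every connected graph.

\begin{defi}
The \emph{lune} of two distinct vertices $u,v$ of a connected graph $G$ is the set
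\[ L(u,v)=\{w\in V(G):\ d(u,w)<d(u,v)\ \text{ and }\ d(w,v)<d(u,v)\}. \]
\end{defi}

\begin{la}\label{la:triples}
If $G$ is a connected graph of order $n$, then
\[ \sum_{\{u,v\}\subseteq V(G)}|L(u,v)|\le\binom n3 . \]
\end{la}

\begin{proof}
If $w\in L(u,v)$, then $u,v,w$ are distinct, and $\{u,v\}$ is the unique pair at
largest distance in $\{u,v,w\}$. So each set of three vertices is counted at most once.
\end{proof}

A distance layer that separates two vertices of a $\kappa$-connected graph has at least
$\kappa$ vertices. The second lemma says that, if the faces are short, $\kappa$ of them
can be found close to a given shortest path.

\begin{la}\label{la:layer}
Let $G$ be a $\kappa$-connected plane graph, $\kappa\ge2$, with all faces of length at
most $\ell$. Let $x$ be an internal vertex of a shortest $(u,v)$-path, and let
$i=d(u,x)$. Then at least $\kappa$ vertices of $N_i(u)$ are within distance
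$(\kappa-1)\lfloor \ell/2\rfloor$ of $x$.
\end{la}

\begin{proof}
Let $A$ be the set of vertices at distance at most $i$ from $u$, and let $B$ be the
vertex set of the component of $G-A$ that contains $v$. Both $G[A]$ and $G[B]$ are
connected. Let $S$ be the set of vertices outside $B$ that have a neighbor in $B$.
Each vertex of $S$ lies in $A$ and has a neighbor outside $A$, so $S\subseteq N_i(u)$.
The vertices after $x$ on the given path lie in $B$, so $x\in S$. Since $S$ separates
$u$ from $v$, we have $|S|\ge\kappa$. We claim that
\begin{equation}\label{eq:claim}
\text{if $\emptyset\ne R\subsetneq S$, then some vertex of $R$ shares a face with some
vertex of $S\setminus R$.}
\end{equation}

Assume that this fails for $R$, and color the edges between $R$ and $B$ red. If the
boundary of a face has a red edge, then it meets $R$ and therefore avoids
$S\setminus R$. Its red edges are then precisely the edges on which it enters or
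leaves $B$. Hence every face has an even number of red edges. Summing these numbers
over the faces inside a cycle $C$ counts the red edges on $C$ once and the red edges
inside $C$ twice. So every cycle of $G$ has an even number of red edges.

Now choose $r\in R$ and $s\in S\setminus R$, with neighbors $r'\in B$ and $s'\in B$,
respectively. An $(r,s)$-path in $G[A]$, the edge $ss'$, a possibly trivial
$(s',r')$-path in $G[B]$ and the edge $r'r$ form a cycle whose only red edge is $r'r$.
This is impossible, so \eqref{eq:claim} holds.

Start with $R=\{x\}$. As long as $|R|<\kappa$, we can by \eqref{eq:claim} add to $R$ a
vertex of $S\setminus R$ that shares a face with a vertex of $R$, and so is within
distance $\lfloor\ell/2\rfloor$ of that vertex. After $\kappa-1$ steps $R$ consists of
$\kappa$ vertices as required.
\end{proof}

\section{Upper Bounds on the Wiener Index of Plane Graphs with Short Faces}

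We now combine the two lemmas to obtain the main result.

\begin{theo}\label{theo:main}
Let $G$ be a $\kappa$-connected plane graph of order $n$, $\kappa\ge2$, with all faces
of length at most $\ell$, and let $c=(\kappa-1)\lfloor\ell/2\rfloor$. Then
\[ W(G)\le\frac1\kappa\binom n3+(c+1)\binom n2 . \]
\end{theo}

\begin{proof}
Let $u,v$ be distinct vertices, and let $u=x_0,x_1,\ldots,x_k=v$ be a shortest path,
so that $k=d(u,v)$. For every $i$ with $c<i<k$, Lemma~\ref{la:layer} gives $\kappa$
vertices $w\in N_i(u)$ with $d(w,x_i)\le c$. Each of them belongs to $L(u,v)$, because
\[ d(u,w)=i<k \qquad\text{and}\qquad d(w,v)\le d(w,x_i)+d(x_i,v)\le c+k-i<k. \]
The sets $N_i(u)$ are pairwise disjoint, so $|L(u,v)|\ge\kappa(k-c-1)$. If there is no
such $i$, then $k\le c+1$ and this inequality holds trivially. Thus
\[ d(u,v)\le\frac1\kappa|L(u,v)|+c+1 . \]
Summing over all pairs $\{u,v\}$ and applying Lemma~\ref{la:triples} completes the
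proof.
\end{proof}

\begin{coro}\label{coro:main}
(a) If $G$ is a $\kappa$-connected triangulation of order $n$, where
$\kappa\in\{3,4,5\}$, then
\[ W(G)\le\frac1\kappa\binom n3+\kappa\binom n2\le\frac{1}{6\kappa}n^3+\frac52n^2 . \]
(b) If $G$ is a $\kappa$-connected quadrangulation of order $n$, where
$\kappa\in\{2,3\}$, then
\[ W(G)\le\frac1\kappa\binom n3+(2\kappa-1)\binom n2
   \le\frac{1}{6\kappa}n^3+\frac52n^2 . \]
In particular, \eqref{eq:CDOS} holds in all five cases with $D=\frac52$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{theo:main} with $\ell=3$, where $c+1=\kappa\le5$, and with $\ell=4$,
where $c+1=2\kappa-1\le5$.
\end{proof}

\section{Sharpness and Remaining Conjectures}

For each $\kappa\in\{3,4,5\}$, the $\kappa$-connected triangulations constructed in
\cite[Sections 2 and 5]{CDOS} have Wiener index
\[ \frac{1}{6\kappa}n^3+\frac{\kappa-2}{2\kappa}n^2+O(n), \]
and the $3$-connected quadrangulations constructed there have Wiener index
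$\frac1{18}n^3+\frac13n^2+O(n)$. Together with Corollary~\ref{coro:main}, this shows
that the maximum Wiener index in each of these four classes is
$\frac{1}{6\kappa}n^3+\Theta(n^2)$. For $2$-connected quadrangulations the maximum is
$\frac1{12}n^3+O(n)$ by \cite{GPX}.

The bound on the face lengths in Theorem~\ref{theo:main} cannot be dropped. For even
$n\ge 8$ the square of the cycle of length $n$ is a $4$-connected planar graph in which
all but two faces are triangles. Its Wiener index is $\frac1{16}n^3+O(n^2)$, compared
with $\frac1{24}n^3+O(n^2)$ in Corollary~\ref{coro:main}(a).

We have not optimized the coefficient of $n^2$. Our bounds do not decide the exact
values conjectured in \cite{CDOS} for $4$-connected and $5$-connected triangulations
and for $3$-connected quadrangulations.

\end{document}
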